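\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\tp}{\otimes}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\HH}{\Ha\stackrel{\Ru}{\tp}\Ha}

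\begin{document}
\title{Reflection Equation and Twist: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Donin and Mudrov that, for any finite
dimensional representation of a quasitriangular Hopf algebra, the reflection
equation (RE) algebra is a twist of the Faddeev-Reshetikhin-Takhtajan (FRT)
algebra. We twist the free algebra, where the two systems of relations differ by
an invertible numerical matrix and generate one and the same ideal. We also
recover the actions of the twisted tensor square and of the double on the RE
algebra, and the equivalence of FRT- and RE-type algebras.
\end{abstract}

\section{Introduction.}
Fix a quasitriangular Hopf algebra $(\Ha,\Ru)$ and a finite dimensional
representation $V$. Denote by $R$ the action of $\Ru$ on $V\tp V$ and put $S=PR$,
where $P$ is the flip. The FRT algebra $\Ta_R$ is generated by the entries of a
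matrix $T$ subject to the condition that $S$ commute with $T_1T_2$. The RE algebra
$\La_R$ is generated by the entries of a matrix $L$ subject to the condition that
$S$ commute with $L_2SL_2$.

Donin and Mudrov, \cite{DM}, proved that the cocycle $\Ru_{13}\Ru_{23}$ turns
$\Ha^{op}\tp\Ha$-module algebras into module algebras over the twisted tensor
square $\HH$, that it matches the quasi-commutative algebras on the two sides, and
that it turns $\Ta_R$ into $\La_R$. It follows that $\La_R$ is a module algebra
over the double $\D(\Ha)$. These are Theorem 4.9, Corollary 4.10, and Proposition
4.11 of \cite{DM}, together with Theorem 2.6 there. We prove all of them anew,
with no additional hypotheses.

Our method is to twist before any relation is imposed. In the free algebra on the
entries of a matrix $X$, the twisted product $*$ satisfies
$$
X_2S*X_2=S\,X_1X_2 .
$$
The left-hand side is the matrix from the reflection equation, and the right-hand
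side is $S$ times the matrix from the FRT relations. Hence their commutators with
$S$ give the same space of relations. The free algebra stays free after the twist,
and this space generates the same ideal for both products. So $\Ta_R$ and $\La_R$
are one quotient space with two multiplications.

This removes most of the steps of the original argument. In \cite{DM}, the cocycle
is composed of two twists, one based on the Yang-Baxter equation and the other on
the twisted tensor product of \cite{RS}. The invariance of the RE relations is a
separate claim. The two algebras are then compared through quasi-commutativity and
the universal R-matrix of $\HH$, and the passage from relations to presentations
is left to the reader. Here the cocycle identity is read off from the axioms in
one step, and the invariance of the RE relations is a consequence of the theorem.
The isomorphism is obtained without quasi-commutativity, without the R-matrix of
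$\HH$, and without any formula for products of more than two generators.

The ingredients have predecessors, and what we claim is the shorter route. The
cocycle is that of \cite{DM}. The displayed identity is Majid's transmutation
formula in degree two, \cite[Section 5]{Mj1}, \cite[Section 7.4]{Mj2}. Majid writes
it in the quotient algebras and relates the higher degrees by lattice products of
R-matrices. We obtain it in the free algebra by cancelling one factor of the
cocycle. The behaviour of presentations under a twist is known in general, see
\cite[Section 3]{GKM} for comodule algebras and \cite{JH} for quadratic module
algebras; a twisted tensor algebra also occurs in \cite{Mu}. The little that we
need of this is proved below.

Section \ref{sH} fixes the notation and constructs the cocycle. Section \ref{sRE}
proves that $\La_R$ is the twist of $\Ta_R$. Section \ref{sApp} derives the
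statements on quasi-commutativity and on the double.

\section{Quasitriangular Hopf algebras and twist.}
\label{sH}
\subsection{Conventions.}
We work over a commutative ring $\K$. The coproduct, counit, and antipode of $\Ha$
are $\Delta$, $\ve$, and $\gm$. We write $\Delta(x)=x_{(1)}\tp x_{(2)}$ and
$\Ru=\Ru_1\tp\Ru_2$, and $\Ha^{op}$ stands for $\Ha$ with the opposite coproduct
$\Delta^{op}$. The invertible element $\Ru$ obeys
\begin{gather}
(\Delta\tp\id)(\Ru)=\Ru_{13}\Ru_{23},\qquad
(\id\tp\Delta)(\Ru)=\Ru_{13}\Ru_{12},\label{hex}\\
\Ru\Delta(x)=\Delta^{op}(x)\Ru,\qquad x\in\Ha.\label{flip}
\end{gather}
We use the standard consequences of these axioms, \cite[Section 2.1]{Mj2}: the
antipode is bijective, $(\ve\tp\id)(\Ru)=(\id\tp\ve)(\Ru)=1$, and
\begin{equation}
(\gm\tp\gm)(\Ru)=\Ru=(\id\tp\gm)(\Ru^{-1}).\label{anti}
\end{equation}

A {\em cocycle} of a Hopf algebra $\B$ is an invertible $\F\in\B\tp\B$ such that
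$$
(\Delta_\B\tp\id)(\F)\,\F_{12}=(\id\tp\Delta_\B)(\F)\,\F_{23},\qquad
(\ve\tp\id)(\F)=(\id\tp\ve)(\F)=1 .
$$
It defines the {\em twist} $\tilde\B$, which is the algebra $\B$ with the coproduct
$\F^{-1}\Delta_\B(\cdot)\F$. This is a Hopf algebra, and a universal R-matrix
$\Ru_\B$ of $\B$ gives the universal R-matrix $\F_{21}^{-1}\Ru_\B\F$ of $\tilde\B$.
A $\B$-module algebra $\A$ with product $m$ gives the {\em twist-equivalent}
$\tilde\B$-module algebra $\tilde\A$. It has the same unit and action, and its
product is $\tilde m=m\F$, written $a*b$. See \cite{Dr} and \cite[Section 2.3]{Mj2}.

\begin{remark}
For a topological Hopf algebra such as $\mathcal U_h(\mathfrak g)$, tensor products
and direct sums are to be completed and linear spans closed. All maps and inverses
used below are continuous, so the proofs do not change.
\end{remark}

\subsection{The twisted tensor square.}
From now on $\B=\Ha^{op}\tp\Ha$. Subscripts of $\Ru$ count copies of $\Ha$, while
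those of $\F$ count copies of $\B$. The {\em twisted tensor square} $\HH$ of
\cite{RS} is the algebra $\Ha\tp\Ha$ with the coproduct
$$
\tilde\Delta(x\tp y)=
\Ru_{23}^{-1}\bigl(x_{(1)}\tp y_{(1)}\tp x_{(2)}\tp y_{(2)}\bigr)\Ru_{23}.
$$
Applying (\ref{flip}) in the two middle factors, we get
\begin{equation}
\tilde\Delta\circ\Delta=(\Delta\tp\Delta)\circ\Delta.\label{diag}
\end{equation}

\begin{thm}
\label{cocycle}
The element $\F=\Ru_{13}\Ru_{23}$ is a cocycle of $\B$, and $\tilde\B=\HH$. Thus
every $\Ha^{op}\tp\Ha$-module algebra is twist-equivalent to an $\HH$-module algebra.
\end{thm}
\begin{proof}
By (\ref{flip}) in the factors $1$ and $3$, we have
$\F^{-1}\Delta_\B(\cdot)\F=\tilde\Delta$. By (\ref{hex}),
$\F=(\Delta\tp\iota)(\Ru)$, where $\iota(x)=x\tp1$. This gives the counit
conditions. The algebra maps $\Delta$ and $\iota$ respect coproducts in the sense
of (\ref{diag}) and of $\Delta_\B\circ\iota=(\iota\tp\iota)\circ\Delta^{op}$. They
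therefore carry the two axioms (\ref{hex}) to
\begin{equation}
(\tilde\Delta\tp\id)(\F)=\F_{13}\F_{23},\qquad
(\id\tp\Delta_\B)(\F)=\F_{12}\F_{13}.\label{fact}
\end{equation}
Hence
$(\Delta_\B\tp\id)(\F)\F_{12}=\F_{12}(\tilde\Delta\tp\id)(\F)
=\F_{12}\F_{13}\F_{23}=(\id\tp\Delta_\B)(\F)\F_{23}$.
\end{proof}
\noindent
Factorization equations of the kind (\ref{fact}) were used to construct Jordanian
twists in \cite{KLM}.

\section{FRT and RE algebras.}
\label{sRE}
\subsection{The twisted product.}
A $\B$-module algebra $\A$ is the same thing as an $\Ha$-bimodule algebra, the
actions being related by $(x\tp y)\tr a=y\tr a\tl\gm(x)$.

\begin{lemma}
For all $a,b\in\A$,
\begin{equation}
(\Ru_1\tr a)*(b\tl\Ru_2)=(a\tl\Ru_1)(b\tl\Ru_2).\label{key}
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{anti}), $\Ru_{23}^{-1}$ sends $a\tp b$ to $(\Ru_1\tr a)\tp(b\tl\Ru_2)$, and
$\Ru_{13}$ sends it to $(a\tl\Ru_1)\tp(b\tl\Ru_2)$. So (\ref{key}) reads
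$\tilde m\Ru_{23}^{-1}=m\Ru_{13}$, which is the definition of $\tilde m$.
\end{proof}

\subsection{Defining relations.}
Let $V$ be a free $\K$-module of finite rank and $\rho\colon\Ha\to\End(V)$ a
representation. Denote by $\rho_p$ the representation on $V^{\tp p}$. Put
$R=(\rho\tp\rho)(\Ru)$ and $S=PR$. The matrix $S$ is invertible, and it commutes
with $\rho_2(\Ha)$ by (\ref{flip}). The algebras $\Ta_R$, \cite{FRT}, and $\La_R$,
\cite{KS}, are defined by the relations $RT_1T_2=T_2T_1R$ and
$R_{21}L_1RL_2=L_2R_{21}L_1R$, respectively. Equivalently,
$$
\Ta_R\colon\ [S,T_1T_2]=0,\qquad\qquad \La_R\colon\ [S,L_2SL_2]=0.
$$

Let $\E=\bigoplus_{p\geq0}\E_p$ be the free algebra on the entries of a matrix $X$
of the size of $\rho$. It is a graded $\Ha$-bimodule algebra with the entrywise
actions
\begin{equation}
x\tr(X_1\cdots X_p)=X_1\cdots X_p\,\rho_p(x),\qquad
(X_1\cdots X_p)\tl x=\rho_p(x)\,X_1\cdots X_p.\label{act}
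\end{equation}
Let $W\subset\E_2$ be the span of the entries of $C=[S,X_1X_2]$. Since $S$ commutes
with $\rho_2(x)$, we have $x\tr C=C\rho_2(x)$ and $C\tl x=\rho_2(x)C$. Thus $W$ is a
$\B$-submodule, and $\Ta_R=\E/\E W\E$ is a $\B$-module algebra.

\subsection{Twist-equivalence.}
\begin{thm}
\label{main}
The assignment $L\mapsto T$ extends to an isomorphism $\La_R\to\tilde\Ta_R$ of
graded algebras. It makes $\La_R$ an $\HH$-module algebra, twist-equivalent to
$\Ta_R$, with $(x\tp y)\tr L=\rho(\gm(x))L\rho(y)$.
\end{thm}
\begin{proof}
For submodules $U,U'\subset\E$, the two products $U\tp U'\to\E$ differ by the
automorphism $\F$ of $U\tp U'$. This has two consequences. First,
$*\colon\E_p\tp\E_1\to\E_{p+1}$ is bijective, so by induction on $p$ the algebra
$\tilde\E$ is free on the entries of $X$. Second, $U*U'=UU'$, so
$\E*W*\E=\E W\E$. Hence $\tilde\Ta_R$ is the quotient of the free algebra
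$\tilde\E$ by the ideal that $W$ generates in it.

On the entries of $X$, identity (\ref{key}) reads $X_1R*X_2=RX_1X_2$. Multiplying by
$P$ on the left gives $X_2S*X_2=SX_1X_2$, whence
$$
[S,\,X_2S*X_2]=S\,[S,X_1X_2]=SC .
$$
As $S$ is invertible, the entries of $SC$ span $W$. The entries on the left are the
RE relations in $\tilde\E$. Therefore $\tilde\Ta_R$ has the presentation of
$\La_R$. The formula for the action is (\ref{act}) with $p=1$.
\end{proof}

\section{Applications: quasi-commutativity and the double.}
\label{sApp}
\subsection{FRT- and RE-type algebras.}
Equip $\B$ with the universal R-matrix $\Ru_\B=\Ru_{13}^{-1}\Ru_{24}$. Then $\HH$
has the universal R-matrix
$\F_{21}^{-1}\Ru_\B\F=\Ru_{41}^{-1}\Ru_{31}^{-1}\Ru_{24}\Ru_{23}$.
Let $\tau$ be the flip of $\A\tp\A$.

\begin{definition}[\cite{DM}]
A $\B$-module algebra $\A$ is of {\em FRT-type} if it is quasi-commutative, that
is, $m=m\tau\Ru_\B$. An $\HH$-module algebra is of {\em RE-type} if the same
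condition holds for its product and the R-matrix $\F_{21}^{-1}\Ru_\B\F$.
\end{definition}

\begin{propn}
\label{types}
For a $\B$-module algebra $\A$, the following are equivalent:
\begin{itemize}
\item[(a)] $\A$ is of FRT-type;
\item[(b)] $\tilde\A$ is of RE-type;
\item[(c)] $(a\tl\Ru_1)(b\tl\Ru_2)=(\Ru_2\tr b)(\Ru_1\tr a)$ for all $a,b\in\A$;
\item[(d)] $(\Ru_{1'}\tr a\tl\Ru_2)*(b\tl\Ru_1\Ru_{2'})
=(\Ru_{1'}\Ru_2\tr b)*(\Ru_1\tr a\tl\Ru_{2'})$ for all $a,b\in\A$,
where the primes mark a second copy of $\Ru$.
\end{itemize}
\end{propn}
\begin{proof}
Condition (c) is $m\Ru_{13}=m\tau\Ru_{24}$. The others are obtained from it by
multiplying on the right by invertible operators. The factor $\Ru_{13}^{-1}$ gives
(a). The further factor $\F$ gives (b), because $\tilde m\tau\F_{21}^{-1}=m\tau$.
Finally, (\ref{key}) applied to both sides turns (d) into
$m\Ru_{13}\Ru_{31}=m\Ru_{13}\tau\Ru_{24}$. The right-hand side equals
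$m\tau\Ru_{24}\Ru_{31}$, so this is (c) multiplied by $\Ru_{31}$.
\end{proof}

\begin{corollary}
The algebra $\Ta_R$ is of FRT-type, and $\La_R$ is of RE-type.
\end{corollary}
\begin{proof}
By Theorem \ref{main} and Proposition \ref{types}, it suffices to check (c) in
$\Ta_R$ on the entries of $Y=T_1\cdots T_p$ and $Z=T_{p+1}\cdots T_{p+q}$. By
(\ref{act}) and (\ref{hex}), it reads $R'YZ=ZYR'$, where
$$
R'=(\rho_p\tp\rho_q)(\Ru)
=(R_{1,p+q}\cdots R_{1,p+1})\cdots(R_{p,p+q}\cdots R_{p,p+1}).
$$
Move the factors of $R'$ through $YZ$, starting with the rightmost. Each $R_{ij}$
finds $T_i$ immediately to the left of $T_j$ and interchanges them by the FRT
relation. The result is $ZYR'$.
\end{proof}

\subsection{Action of the double.}
Let $\Ha^{*op}$ be the Hopf dual of $\Ha$ with the opposite coproduct, so that
$\langle\eta,xy\rangle=\langle\eta_{(2)},x\rangle\langle\eta_{(1)},y\rangle$.
The double $\D(\Ha)$ is generated by its Hopf subalgebras $\Ha$ and $\Ha^{*op}$
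subject to the cross relations
\begin{equation}
\langle\eta_{(1)},x_{(1)}\rangle\,\eta_{(2)}x_{(2)}
=\langle\eta_{(2)},x_{(2)}\rangle\,x_{(1)}\eta_{(1)}.\label{cross}
\end{equation}
The element $\Ru^-=\Ru_{21}^{-1}$ also satisfies (\ref{hex}) and (\ref{flip}).
Number the factors of $\Ha\tp(\Ha\tp\Ha)$ by $0,1,2$, and put
$\M=\Ru^-_{02}\Ru_{01}$ and $\mu(\eta)=(\eta\tp\id)(\M)$.

\begin{propn}
The maps $\Delta$ and $\mu$ extend to a Hopf algebra homomorphism
$\D(\Ha)\to\HH$. Hence every twist $\tilde\A$, and in particular $\La_R$, is a module
algebra over $\Ha$, $\Ha^{*op}$, and $\D(\Ha)$.
\end{propn}
\begin{proof}
Both maps preserve the unit and the counit, and $\Delta$ is a bialgebra map by
(\ref{diag}). The first axiom (\ref{hex}) for $\Ru$ and $\Ru^-$ shows that $\mu$ is
multiplicative. Axiom (\ref{flip}) for $\Ru^-$, applied to $(\Delta\tp\id)(\Ru)$,
gives $\Ru^-_{02}\Ru_{03}\Ru_{23}=\Ru_{23}\Ru_{03}\Ru^-_{02}$. Therefore
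$$
(\id\tp\tilde\Delta)(\M)
=\Ru_{23}^{-1}\,\Ru^-_{04}\Ru^-_{02}\,\Ru_{03}\Ru_{01}\,\Ru_{23}
=(\Ru^-_{04}\Ru_{03})(\Ru^-_{02}\Ru_{01}),
$$
which says that $\mu$ is a coalgebra map. Applying (\ref{flip}) for $\Ru$ and then
for $\Ru^-$, we get
$$
\M\,(x_{(1)}\tp x_{(2)}\tp x_{(3)})=(x_{(3)}\tp x_{(1)}\tp x_{(2)})\,\M .
$$
Pairing the factor $0$ with $\eta$ yields (\ref{cross}) for the images of $x$ and
$\eta$. A bialgebra map between Hopf algebras respects the antipodes.
\end{proof}
\noindent
This homomorphism goes back to \cite{RS}, see also \cite{Mj2} and \cite{DM}. The
verification above is the usual one and is included to keep the paper
self-contained.

\end{document}
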